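\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathcal R}
\newcommand{\VCG}{\mathit{VCG}}

\title{Undominated Groves Mechanisms\\ beyond Linearity and Anonymity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-deficit Groves mechanism is \emph{collectively undominated} if its total payment cannot be lowered at one type profile without being raised at another or causing a deficit. It is \emph{individually undominated} if the same holds for the agents' separate payments. For multi-unit auctions with unit demand, Guo, Markakis, Apt and Conitzer classified the undominated mechanisms that are both anonymous and linear, and showed that the two notions agree for them.

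We remove anonymity from this classification, and replace linear functions of the ranked bids by sums of arbitrary continuous functions of the ranked bids. We also characterize all collectively undominated mechanisms, in every domain, by a duality condition. In general this condition cannot be made effective: for every $n\ge3$ and every number of units below $n$, collective undominance is undecidable for anonymous piecewise linear mechanisms with $n$ bidders. In each of these auctions the two notions of undominance differ even for continuous anonymous mechanisms, which answers a question of Guo et al. With two agents the notions always coincide.
\end{abstract}

\section{Introduction}

When a group allocates resources among its own members, any money that the mechanism collects is lost to the group. On convex domains, efficiency and strategy-proofness leave only the Groves mechanisms (Groves, 1973; Holmstr\"om, 1979), and these usually cannot balance the budget. It is therefore natural to ask which Groves mechanisms avoid deficits while collecting no more than they must.

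Guo, Markakis, Apt and Conitzer (2013) gave two prior-free versions of this question, based on individual and on collective dominance. They characterized the individually undominated mechanisms in all domains. Their main result on collective dominance concerns multi-unit auctions with unit demand: an anonymous linear mechanism is undominated, in either sense, exactly when it is an Optimal-in-Expectation Linear (OEL) mechanism. They noted that other, unknown, collectively undominated mechanisms exist. They also asked whether the two notions coincide for continuous redistribution functions on smoothly connected type spaces, and whether there are techniques for generating collectively undominated mechanisms.

In this paper we extend their classification, show that no effective classification of all collectively undominated mechanisms is possible, and answer both questions.

\subsection{Structure of the paper}

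Section~\ref{sec:prelim} contains definitions and two basic lemmas. Section~\ref{sec:general} treats arbitrary domains. There we characterize collective undominance (Theorem~\ref{thm:dual}) and show that every non-deficit mechanism can be improved to a collectively undominated one (Theorem~\ref{thm:exist}).

The remaining sections concern multi-unit auctions with unit demand. In Section~\ref{sec:sep} we classify the undominated \emph{separable} mechanisms, which need be neither anonymous nor linear (Theorem~\ref{thm:sep}). The linear ones correspond to weighted antichains of sets of agents, and the OEL mechanisms to the symmetric antichains. In Section~\ref{sec:cont} we separate the two notions by continuous anonymous mechanisms, for all $n\ge3$ (Theorem~\ref{thm:cont}). In Section~\ref{sec:undec} we prove undecidability (Theorem~\ref{thm:undec}). It follows that the results of Section~\ref{sec:general} cannot be turned into algorithms.

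\subsection{Related work}

Redistribution of VCG payments was studied by Bailey (1997) and Cavallo (2006). Guo and Conitzer (2009) and Moulin (2009) found worst-case optimal rules for multi-unit auctions, and Guo and Conitzer (2010) introduced the OEL mechanisms. Later work has mostly pursued worst-case and expected performance. Examples are the learned nonlinear rules of Manisha, Jawahar and Gujar (2018) and the asymptotically optimal public project mechanism of Guo (2026).

The closest work is that of Guo et al.\ (2013), which builds on Moulin (1986), Guo and Conitzer (2008) and Apt et al.\ (2008). We know of no later extension of its classification.

Several of our tools are borrowed. The alternating sums of Lemma~\ref{lem:box} are a classical test for budget balance (see Walker, 1980). Theorem~\ref{thm:dual} is an analogue of Stein's (1955) condition for admissibility, and its marginal constraints are those of multistochastic optimal transport (Gladkov, Kolesnikov and Zimin, 2020). Our integrals over level sets follow the Lov\'asz (1983) extension. Section~\ref{sec:undec} uses the rigidity of graph metrics such as $K_{2,3}$ (Avis, 1980), the switching symmetry of the metric polytope (see Deza and Laurent, 1997), and the familiar simulation of machines by piecewise affine maps (see Koiran, Cosnard and Garzon, 1994).

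\section{Preliminaries}\label{sec:prelim}

\subsection{Groves mechanisms and dominance}

The agents form the set $N=\{1,\dots,n\}$, where $n\ge2$, and $\Theta=\Theta_1\times\dots\times\Theta_n$ is the set of type profiles. A Groves mechanism, or simply a \emph{mechanism}, charges the VCG payments and returns an amount $r_i(\theta_{-i})$ to each agent $i$. If $\VCG(\theta)$ is the sum of the VCG payments, then the mechanism's \emph{total payment} is
\[
T(\theta)=\VCG(\theta)-\sum_i r_i(\theta_{-i}).
\]
The mechanism is \emph{non-deficit} if $T\ge0$. Among non-deficit mechanisms, $\mathbf r'$ \emph{individually dominates} $\mathbf r$ if $r_i'\ge r_i$ for all $i$ and $\mathbf r'\ne\mathbf r$. It \emph{collectively dominates} $\mathbf r$ if $T'\le T$ and $T'\ne T$. The word \emph{undominated} always includes being non-deficit. Collective undominance implies individual undominance. Guo et al.\ (2013) proved that a mechanism is individually undominated if and only if
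\begin{equation}\label{eq:ind}
\inf_{\theta_i}T(\theta_i,\theta_{-i})=0\qquad\text{for all $i$ and $\theta_{-i}$.}
\end{equation}
If $T(\theta_i,\theta_{-i})=0$, we call $\theta_i$ a \emph{balancing bid} against $\theta_{-i}$.

Let $\R$ be the space of functions of the form $\sum_i g_i(\theta_{-i})$, and write $f\equiv f'$ if $f-f'\in\R$. The total payments of mechanisms are the functions $T\equiv\VCG$. An \emph{improvement} of a function $T\ge0$ is a nonzero $g\in\R$ with $0\le g\le T$. A non-deficit mechanism is thus collectively undominated exactly when its total payment has no improvement.

We write $(\eta_J,\theta_{-J})$ for the profile that agrees with $\eta$ on $J\subseteq N$ and with $\theta$ elsewhere. For numbers $a,b$, the profile $(b_S,a_{-S})$ equals $b$ on $S$ and $a$ elsewhere.

\begin{lemma}\label{lem:box}
A function $g$ lies in $\R$ if and only if $\sum_{J\subseteq N}(-1)^{|J|}g(\eta_J,\theta_{-J})=0$ for all $\theta,\eta$.
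\end{lemma}
\begin{proof}
If a function ignores coordinate $i$, its terms for $J\not\ni i$ and $J\cup\{i\}$ cancel. Conversely, fix $\eta$ and solve the equation for $g(\theta)$. Every other term ignores some coordinate of $\theta$.
\end{proof}

\subsection{Anonymous mechanisms}

Suppose that all type sets are equal. A mechanism is \emph{anonymous} if all the $r_i$ are the same symmetric function. Averaging over permutations, as in Moulin (1986) and Guo et al.\ (2013), gives two facts. A symmetric function that has an improvement has a symmetric one. Also, every symmetric $g\in\R$ equals $\sum_i q(\theta_{-i})$ for a symmetric $q$.

For a finite set $\Sigma$ and a symmetric function $f$ on $\Sigma^k$, define a polynomial in variables $(y_s)_{s\in\Sigma}$ by
\[
p_f=\sum_{\theta\in\Sigma^k}f(\theta)\,y_{\theta_1}\cdots y_{\theta_k}.
\]
This is a linear bijection onto the homogeneous polynomials of degree $k$. The value $f(\theta)$ is a positive multiple of the coefficient of $y_{\theta_1}\cdots y_{\theta_k}$.

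\begin{lemma}\label{lem:poly}
For symmetric $f$ and $q$, we have $f(\theta)=\sum_iq(\theta_{-i})$ on $\Sigma^n$ if and only if $p_f=n(\sum_sy_s)p_q$. Hence $f\in\R$ if and only if $\sum_sy_s$ divides $p_f$.
\end{lemma}
\begin{proof}
For each $i$ we have $\sum_\theta q(\theta_{-i})y_{\theta_1}\cdots y_{\theta_n}=(\sum_sy_s)p_q$.
\end{proof}

\subsection{Multi-unit auctions with unit demand}

There are $m$ identical units, $1\le m<n$, and each agent wants one. Types lie in $[L,U]$, where $L<U$. Let $[\theta]_j$ be the $j$th highest type, with $[\theta]_0=U$ and $[\theta]_{n+1}=L$. We write $\min_S\theta$ for $\min_{i\in S}\theta_i$, and likewise $\max_S\theta$, with $\min_\emptyset\theta=U$ and $\max_\emptyset\theta=L$. By inclusion--exclusion,
\begin{equation}\label{eq:vcg}
\VCG(\theta)=m[\theta]_{m+1}=m\sum_{|R|>m}(-1)^{|R|-m-1}\binom{|R|-1}{m}\min\nolimits_R\theta .
\end{equation}
In particular,
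\[
\VCG\equiv\sigma\kappa\min\nolimits_N\theta,\qquad\text{where }\ \sigma=(-1)^{n-m-1},\quad\kappa=m\binom{n-1}{m}.
\]
An increasing affine change of the types changes $\VCG$ only by a positive factor and an additive constant. We may therefore work on any convenient interval.

A function is \emph{piecewise linear} if it is affine on each of finitely many pieces, each defined by finitely many strict or weak linear inequalities. It need not be continuous. A mechanism is called continuous or piecewise linear if all its $r_i$ are.

\section{Collectively undominated mechanisms: characterization and a technique for general domains}\label{sec:general}

In this section the type sets are arbitrary. A \emph{weighting} is a nonnegative function $\mu$ on $\Theta$ with finite support, and $\mu\cdot f=\sum_\eta\mu(\eta)f(\eta)$. Write $\mu\sim\nu$ if $\mu$ and $\nu$ have the same marginal on $\Theta_{-i}$ for every $i$. In that case $\mu\cdot g=\nu\cdot g$ for all $g\in\R$.

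\begin{theorem}\label{thm:dual}
For every non-deficit mechanism and every profile $\theta$,
\[
\max\{g(\theta):g\in\R,\ 0\le g\le T\}=\inf\{\mu\cdot T:\mu\sim\nu,\ \nu(\theta)\ge1\}.
\]
The mechanism is collectively undominated if and only if the infimum is $0$ for every $\theta$.
\end{theorem}
\begin{proof}
Let $v$ be the infimum. For admissible $g,\mu,\nu$ we have $g(\theta)\le\nu\cdot g=\mu\cdot g\le\mu\cdot T$. So $g(\theta)\le v$.

Let $E=E_1\times\dots\times E_n$ be a finite set of profiles containing $\theta$. Consider the linear program that maximizes $g(\theta)$ over functions $g=\sum_ig_i$ on $E$, with $g_i$ independent of coordinate $i$, subject to $0\le g\le T$. It is feasible and bounded. Its dual minimizes $\mu\cdot T$ over weightings $\mu,\lambda$ on $E$ with $\mu\sim\lambda+\delta_\theta$, where $\delta_\theta$ is the unit mass at $\theta$. Its value is therefore at least $v$.

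In the compact space $\prod_{\eta\in\Theta}[0,T(\eta)]$, let $C_E$ consist of the functions $g$ that satisfy $g(\theta)\ge v$ and the equations of Lemma~\ref{lem:box} within $E$. This set is closed, and it contains an optimal solution of the program, extended by zero. It shrinks as $E$ grows, so some $g$ lies in every $C_E$. By Lemma~\ref{lem:box}, $g\in\R$.
\end{proof}

Guo et al.\ obtain individually undominated mechanisms from a priority order on the agents. For collective undominance we use a priority order on the profiles.

\begin{theorem}\label{thm:exist}
For every non-deficit mechanism there is a collectively undominated mechanism with total payment $T'\le T$. If $\VCG$ is symmetric and the first mechanism is anonymous, the second can be chosen anonymous.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:box}, the set $K=\{g\in\R:0\le g\le T\}$ is compact in the product topology. Well-order the profiles as $(\theta^\alpha)$. Recursively, let $K_\alpha$ be the set of maximizers of $g(\theta^\alpha)$ in $K\cap\bigcap_{\beta<\alpha}K_\beta$. These sets are nested, compact and nonempty, so they have a common element $g$. Put $T'=T-g$.

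Suppose that $g'$ is an improvement of $T'$, and let $\theta^\alpha$ be the first profile at which it is positive. Then $g+g'$ lies in $K$ and in every $K_\beta$ with $\beta<\alpha$. This contradicts $g\in K_\alpha$. In the anonymous case, restrict $K$ to symmetric functions and take $g'$ symmetric.
\end{proof}

On a finite domain this technique is a finite sequence of linear programs. In general it is not constructive, and Corollary~\ref{cor:noalg} shows that this is unavoidable. We close the section with the case of two agents.

\begin{proposition}\label{prop:two}
If $n=2$, every individually undominated mechanism is collectively undominated.
\end{proposition}
\begin{proof}
Suppose $0\le g_1(\theta_2)+g_2(\theta_1)\le T(\theta)$. Then $\inf g_1+\inf g_2\ge0$. After moving a constant from one function to the other, both are nonnegative. Now \eqref{eq:ind} forces both to vanish.
\end{proof}

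\section{Multi-unit auctions with unit demand: separable mechanisms}\label{sec:sep}

A \emph{cone} of $[L,U]^k$ is a set $\{x:x_{\pi(1)}\ge\dots\ge x_{\pi(k)}\}$, where $\pi$ is a permutation. A function is \emph{separable} if on each cone it is a sum of continuous functions of one coordinate. These functions may depend on the cone. A mechanism is separable if every $r_i$ is, and \emph{linear} if every $r_i$ is affine on each cone. For example, $r_i(\theta_{-i})=\sum_jf_{ij}([\theta_{-i}]_j)$ is separable for any continuous $f_{ij}$. The anonymous linear mechanisms are those considered by Guo et al.

\begin{definition}
A \emph{schedule} is a family $F=(F_S)_{S\subseteq N}$ of continuous nondecreasing functions on $[L,U]$ such that $F_S(L)=0$ and
\begin{equation}\label{eq:bal}
\sum_{S\subseteq N}(-1)^{|S|-m-1}F_S(t)=\kappa(t-L)\qquad\text{for all }t.
\end{equation}
It is \emph{ordered} if there are no $S\subsetneq S'$ and $t$ with $F_{S'}(t)>0$ and $F_S(t)<F_S(U)$. It is \emph{odd} if $F_S=0$ whenever $|S|-m$ is even.
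\end{definition}

So in an ordered schedule, $F_S$ finishes rising before the function of any proper superset starts. With the \emph{level sets} $N_t(\theta)=\{i:\theta_i>t\}$ and with $x^+=\max\{x,0\}$, put
\[
T_F(\theta)=\sum_S\int_L^U\mathbf 1[N_t(\theta)=S]\,dF_S(t)
=\sum_S\bigl(F_S(\min\nolimits_S\theta)-F_S(\max\nolimits_{N\setminus S}\theta)\bigr)^+ .
\]

\begin{theorem}\label{thm:sep}
For multi-unit auctions with unit demand, a separable mechanism is
\begin{enumerate}
\item[(i)] individually undominated if and only if $T=T_F$ for an ordered schedule $F$;
\item[(ii)] collectively undominated if and only if $T=T_F$ for an ordered odd schedule $F$.
\end{enumerate}
In both parts the competing mechanisms are arbitrary non-deficit Groves mechanisms.
\end{theorem}

We need three lemmas. The first shows that every schedule occurs.

\begin{lemma}\label{lem:real}
For every schedule $F$, the function $T_F$ is the total payment of a separable mechanism. The mechanism can be chosen anonymous if $F_S$ depends only on $|S|$, and (piecewise) linear if the $F_S$ are.
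\end{lemma}
\begin{proof}
We have $\mathbf 1[N_t=S]=\sum_{R\supseteq S}(-1)^{|R\setminus S|}\mathbf 1[R\subseteq N_t]$. Hence
\[
T_F(\theta)=\sum_R\sum_{S\subseteq R}(-1)^{|R\setminus S|}F_S(\min\nolimits_R\theta).
\]
By \eqref{eq:bal}, the terms with $R=N$ add up to $\sigma\kappa(\min_N\theta-L)$. Subtracting from \eqref{eq:vcg} gives $\VCG-T_F=\sum_{R\subsetneq N}Q_R(\min_R\theta)$ for continuous functions $Q_R$. Take
\[
r_i(\theta_{-i})=\sum_{R\not\ni i}\frac{Q_R(\min_R\theta)}{n-|R|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rep}
If a separable mechanism is individually undominated, then $T=T_F$ for an ordered schedule $F$. If the mechanism is anonymous, $F_S$ depends only on $|S|$. If it is linear, each $F_S$ is affine.
\end{lemma}
\begin{proof}
The function $T$ is separable, hence continuous. By \eqref{eq:ind}, balancing bids always exist. Let $D(t)=T(t,\dots,t)$, and let $\theta\vee t$ and $\theta\wedge t$ be the coordinatewise maximum and minimum. The profiles $\theta$, $\theta\vee t$, $\theta\wedge t$ and $(t,\dots,t)$ lie in a common cone, so
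\begin{equation}\label{eq:mod}
T(\theta)=T(\theta\vee t)+T(\theta\wedge t)-D(t).
\end{equation}

\emph{Step 1: defining $F$.} Let $D(t)>0$, and consider the balancing bids against $(t,\dots,t)$. None equals $t$. If one agent had one above $t$ and another agent had one below $t$, then by \eqref{eq:mod} making both bids would give total payment $-D(t)<0$. So either all these bids lie above $t$, and we call $t$ \emph{low}, or they all lie below $t$, and we call $t$ \emph{high}. By compactness, the low points and the high points both form closed subsets of $\{D>0\}$.

Let $\ell$ equal $D$ at low points and $0$ elsewhere. Define $h$ in the same way for high points. Then $\ell$ and $h$ are continuous, $\ell+h=D$, $\ell h=0$, and $\ell(U)=h(L)=0$. Define
\[
F_S(t)=T(t_S,L_{-S})-\ell(t).
\]
Then $F_S(L)=0$, $F_\emptyset=\ell(L)-\ell$ and $F_N=h$. Equation \eqref{eq:bal} follows from Lemma~\ref{lem:box}, because $T\equiv\sigma\kappa\min_N\theta$. For $a\le b$, applying \eqref{eq:mod} to $(b_S,L_{-S})$ with $t=a$ gives
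\begin{equation}\label{eq:incr}
F_S(b)-F_S(a)=T(b_S,a_{-S})-\ell(b)-h(a).
\end{equation}

\emph{Step 2: $F_S$ is nondecreasing for $\emptyset\ne S\ne N$.} Start from $(b_S,a_{-S})$. If $b$ is low, let one agent in $S$ switch to a balancing bid against $(b,\dots,b)$. By \eqref{eq:mod}, this lowers $T$ by $\ell(b)$. Next, if $a$ is high, let one agent outside $S$ switch to a balancing bid against $(a,\dots,a)$. This lowers $T$ by $h(a)$. Since $T\ge0$, the right side of \eqref{eq:incr} is nonnegative.

\emph{Step 3: a formula for $T$.} Number the agents so that $\theta_1\ge\dots\ge\theta_n$, and let $S_k=\{1,\dots,k\}$. Apply \eqref{eq:mod} to $\theta\wedge\theta_k$ with $t=\theta_{k+1}$, use \eqref{eq:incr}, and sum over $k<n$. This gives
\begin{equation}\label{eq:sum}
T(\theta)=\ell(\theta_1)+h(\theta_n)+\sum_{k=1}^{n-1}\bigl(F_{S_k}(\theta_k)-F_{S_k}(\theta_{k+1})\bigr),
\end{equation}
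in which all terms are nonnegative.

\emph{Step 4: $F_\emptyset$ and $F_N$ are nondecreasing.} Suppose $\ell(b)>0$, and let $p$ be the least zero of $\ell$ above $b$. Take $\emptyset\ne S\ne N$, $i\in S$ and $t\in(b,p)$. Let the agents in $S\setminus\{i\}$ bid $t$ and those outside $S$ bid $b$. The first term of \eqref{eq:sum} shows that a balancing bid of $i$ is at least $p$. The term for $S$ then shows that $F_S(t)=F_S(b)$.

So these $F_S$ are constant on $[b,p]$, and $F_N=h$ vanishes there. By \eqref{eq:bal}, $\ell(b)=\kappa(p-b)$. This holds throughout the component of $\{\ell>0\}$ that contains $b$, so by continuity that component contains $L$. Hence $\ell(t)=\kappa(p-t)^+$ for some $p\in[L,U]$. Reversing the order of the types and exchanging $S$ with its complement gives $h(t)=\kappa(t-p')^+$ for some $p'\in[L,U]$. Thus $F$ is a schedule, and \eqref{eq:sum} says that $T=T_F$.

\emph{Step 5: $F$ is ordered.} Suppose $S\subsetneq S'$, $F_{S'}(t)>0$ and $F_S(t)<F_S(U)$. Pick $i\in S'\setminus S$. Let the other agents bid $U$ if they are in $S$, $t$ if they are in $S'\setminus S$, and $L$ otherwise. If $\theta_i\le t$, the term of $T_F$ for $S$ is positive. If $\theta_i\ge t$, the term for $S'$ is positive. So $i$ has no balancing bid, a contradiction.

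The claim on anonymity follows from the definition of $F_S$. For a linear mechanism, $\ell$ and $h$ are convex and their sum $D$ is affine. So both are affine, and so is each $F_S$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $F$ be an ordered odd schedule, and suppose that the term of $T_F(\theta)$ for $S$ is positive. Put $a=\max_{N\setminus S}\theta$, $b=\min_S\theta$ and $\eta=(a_S,b_{-S})$. Then $T_F(\eta_J,\theta_{-J})=0$ whenever $|J|$ is odd.
\end{lemma}
\begin{proof}
We have $F_S(a)<F_S(b)$, so $a<b$ and $|S|-m$ is odd. Let $R$ be the level set of $(\eta_J,\theta_{-J})$ at $t$. If $t>b$, then $R\subsetneq S$, and $F_R$ is constant on $[b,U]$ because $F_S(b)>0$. If $t<a$, then $R\supsetneq S$, and $F_R$ is constant on $[L,a]$ because $F_S(a)<F_S(U)$. If $a<t<b$, then $R$ is the symmetric difference of $S$ and $J$, so $|R|-m$ is even and $F_R=0$. All the integrals defining $T_F$ therefore vanish.
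\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
(i) The ``only if'' direction is Lemma~\ref{lem:rep}. For the converse, fix $\theta_{-i}$ and write $T_F=A(\theta_i)+B(\theta_i)$, where $A$ collects the terms with $i\notin S$ and $B$ the rest. Both are continuous and nonnegative, and $A(U)=B(L)=0$.

Suppose that the terms for some $S\not\ni i$ and $S'\ni i$ are both positive. Then both are level sets, so $S\subsetneq S'$. Also $F_{S'}(\theta_i)>0$ and $F_S(\theta_i)<F_S(U)$, which is impossible in an ordered schedule. So the nonempty closed sets $\{A=0\}$ and $\{B=0\}$ cover $[L,U]$. They must meet, which gives a balancing bid and proves \eqref{eq:ind}.

(ii) Let $F$ be ordered and odd, and let $g\in\R$ satisfy $0\le g\le T_F$. If $T_F(\theta)>0$, take $\eta$ from Lemma~\ref{lem:odd}. In the equation of Lemma~\ref{lem:box}, the terms with $|J|$ odd vanish and the others are nonnegative. So all vanish, including $g(\theta)$. Hence $g=0$.

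Conversely, let the mechanism be collectively undominated. By (i), $T=T_F$ with $F$ ordered. The derivatives $F_S'$ exist almost everywhere. Let $\phi$ be the sum of those with $|S|-m$ odd. By \eqref{eq:bal}, $\phi\ge\kappa$ almost everywhere. Put $G_S(t)=\int_L^t\kappa F_S'/\phi$ if $|S|-m$ is odd, and $G_S=0$ otherwise. Then $G$ is a schedule, and each increment of $G_S$ is at most the corresponding increment of $F_S$. So $0\le T_G\le T_F$, and Lemma~\ref{lem:real} forces $T_G=T_F$. Evaluating at $(U_S,L_{-S})$ gives $F_S(U)=G_S(U)$. Thus $F$ is odd.
\end{proof}

The theorem becomes more explicit if we keep just one of the two hypotheses of Guo et al. Recall that an \emph{antichain} is a family of sets none of which contains another.

\begin{corollary}\label{cor:lin}
A linear mechanism is individually undominated if and only if
\[
T(\theta)=\sum_{S\in\mathcal A}w_S\bigl(\min\nolimits_S\theta-\max\nolimits_{N\setminus S}\theta\bigr)^+
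\]
for an antichain $\mathcal A$ and weights $w_S>0$ with $\sum_{S\in\mathcal A}(-1)^{|S|-m-1}w_S=\kappa$. It is collectively undominated if and only if, in addition, $|S|-m$ is odd for all $S\in\mathcal A$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:rep} we may take $F_S(t)=w_S(t-L)$. Such a schedule is ordered exactly when the sets with $w_S>0$ form an antichain.
\end{proof}

\begin{corollary}\label{cor:anon}
For an anonymous separable mechanism, individual and collective undominance are equivalent. They hold if and only if
\[
T(\theta)=\sum_{k=0}^n\frac{\kappa}{\binom nk}\Bigl(\min\{[\theta]_k,p_{k+1}\}-\max\{[\theta]_{k+1},p_k\}\Bigr)^+
\]
for thresholds $L=p_0\le\dots\le p_{n+1}=U$ such that $p_k=p_{k+1}$ whenever $k-m$ is even.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:rep} we may take $F_S=F_{|S|}$. Such a schedule is ordered exactly when there are thresholds such that $F_k$ rises only on $[p_k,p_{k+1}]$. By \eqref{eq:bal}, its slope there is $(-1)^{k-m-1}\kappa/\binom nk$. So the interval is a single point when $k-m$ is even, and the schedule is odd.
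\end{proof}

The OEL mechanism with index $k$ is the case $p_k=L$, $p_{k+1}=U$. Its antichain consists of all sets of size $k$. The two corollaries together thus contain the classification of Guo et al.

\section{Collective undominance is strictly stronger for continuous mechanisms}\label{sec:cont}

Corollary~\ref{cor:lin} already separates the two notions by a continuous mechanism: take $n=3$, $m=1$, $w_{\{1\}}=1$ and $w_{\{2,3\}}=3$. In view of Corollary~\ref{cor:anon}, one might still expect continuity and anonymity together to make them agree. They do not.

\begin{theorem}\label{thm:cont}
For all $n\ge3$ and $1\le m<n$, there is an anonymous, continuous, piecewise linear mechanism that is individually undominated but collectively dominated.
\end{theorem}
\begin{proof}
Let the type interval be $[0,2]$. At time $t\in(0,1)$, give a type $x$ the \emph{label} $a$ if $x\le t$, the label $b$ if $t<x\le t+1$, and the label $c$ if $x>t+1$. We also use $a,b,c$ as the variables of Lemma~\ref{lem:poly}. For a homogeneous polynomial $\Phi=p_f$, let $\langle\Phi\rangle(\theta)$ be the integral over $t\in(0,1)$ of the value of $f$ at the labels of $\theta$. This function is symmetric, continuous and piecewise linear. We have
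\[
\min\nolimits_N\theta=\langle(b+c)^n+c^n\rangle(\theta),\qquad
\langle(a+b+c)\Psi\rangle(\theta)=\frac1n\sum_i\langle\Psi\rangle(\theta_{-i}).
\]
By \eqref{eq:vcg}, it follows that $\kappa\langle\Phi\rangle$ is the total payment of an anonymous, continuous, piecewise linear mechanism whenever $\Phi$ has degree $n$ and is congruent to $\sigma((-a)^n+c^n)$ modulo $a+b+c$. Choose such a $\Phi$, and a multiple $\Gamma$ of $a+b+c$, as follows:
\[
\begin{array}{l|l|l}
 &\Phi&\Gamma\\\hline
n\text{ odd}&\sigma(c^n-a^n)&b^n+(a+c)^n\\
n\text{ even},\ \sigma=1&a^n+c^n&ab^{n-1}+a(a+c)^{n-1}\\
n\text{ even},\ \sigma=-1&(a+b)c^{n-1}-a^n&ab^{n-1}+a(a+c)^{n-1}
\end{array}
\]
Let $T=\kappa\langle\Phi+2\Gamma\rangle$. Both $\Gamma$ and $\Phi+\Gamma$ have nonnegative coefficients, and $\langle\Gamma\rangle(0,\dots,0)=1$. So $T\ge0$, and $\kappa\langle\Gamma\rangle$ is an improvement of $T$.

It remains to find a balancing bid against each $\theta_{-i}$. We need a bid such that the product of the $n$ labels is at no time a monomial of $\Phi+2\Gamma$. Note that for $v\in[0,1]$, the types $v$ and $v+1$ always have the labels $(a,b)$ or $(b,c)$. Let $x\le y$ be the two lowest entries of $\theta_{-i}$.

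If $n$ is odd, we must avoid $b^n$ and the monomials without $b$. Whichever of $x+1$ and $x-1$ lies in $[0,2]$ does so.

If $n$ is even, we must avoid $ab^{n-1}$ and the monomials that contain $a$ but not $b$. We must also avoid $c^n$ if $\sigma=1$, and $bc^{n-1}$ if $\sigma=-1$.

\emph{Case 1: $y\le1$ or $y\ge x+1$.} Bid $y+1$ or $y-1$, respectively. Three different agents then bid $x$, $v$ and $v+1$, where $x\le v\le1$. The label $b$ always occurs. Neither $x$ nor $v$ ever has label $c$, which excludes $bc^{n-1}$. At each time, either $x$ and $v$ both have label $a$, or $v+1$ has label $c$. This excludes $ab^{n-1}$.

\emph{Case 2: $1<y<x+1$.} If $x\le1$ or $\sigma=-1$, bid $x$. The lowest label then occurs at least twice, which excludes $ab^{n-1}$ and $bc^{n-1}$. If $a$ occurs, then $x\le t$, so $y$ has label $b$. If $x\le1$, then $c^n$ never occurs. Finally, if $x>1$ and $\sigma=1$, bid $1$. Then $b$ always occurs and $a$ never does.
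\end{proof}

\section{Collective undominance is undecidable}\label{sec:undec}

We now ask whether Theorem~\ref{thm:sep} can be extended to a checkable description of all collectively undominated mechanisms. In this section $L$, $U$ and all coefficients describing a piecewise linear function are rational. For a piecewise linear mechanism, condition \eqref{eq:ind} is then a first-order sentence about the ordered field of reals. Such sentences are decidable (Tarski, 1951). So individual undominance is decidable, and by Proposition~\ref{prop:two} so is collective undominance when $n=2$.

\begin{theorem}\label{thm:undec}
Fix $n\ge3$ and $1\le m<n$. No algorithm decides whether a given anonymous, piecewise linear, non-deficit mechanism is collectively undominated.
\end{theorem}

We first encode a counter machine in a metric space. We then encode the metric space in a function of three bids, and finally add the remaining agents.

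\subsection{From counter machines to metric spaces}

For a symmetric function $d$ with zero diagonal, the \emph{excess} of a triple is
\[
[x,w,y]=d(x,w)+d(w,y)-d(x,y),
\]
and its \emph{perimeter} is $d(x,w)+d(w,y)+d(x,y)$. Points may be repeated. The function $d$ is a pseudometric exactly when all excesses are nonnegative. A pseudometric $d'$ \emph{respects} $d$ if every excess that vanishes for $d$ also vanishes for $d'$.

\begin{lemma}\label{lem:k23}
Suppose that $d$ is a multiple of the graph metric of $K_{2,3}$, with sides $\{p,p'\}$ and $\{z^1,z^2,z^3\}$. If $d'$ respects $d$, then all six edges have the same $d'$-length.
\end{lemma}
\begin{proof}
For $i\ne j$ we have
\begin{align*}
d'(p,z^i)+d'(z^i,p')&=d'(p,z^j)+d'(z^j,p'),\\
d'(z^i,p)+d'(p,z^j)&=d'(z^i,p')+d'(p',z^j).
\end{align*}
Adding gives $d'(p,z^i)=d'(p',z^j)$. These equations link all six edges.
\end{proof}

Take the tree formed by three paths of $K\ge2$ edges that start at a common center. Replace each vertex by three nonadjacent copies and each edge by $K_{3,3}$. Call the resulting connected bipartite graph $G_K$. Any two edges $vw,vw'$ lie in an isometric $K_{2,3}$, formed by $w,w'$ and the three copies of $v$. So a pseudometric that respects the graph metric of $G_K$ gives all edges the same length. It is also additive along shortest paths, and hence is a multiple of the graph metric.

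We attach such graphs to a metric space $(M,d)$ as follows. Let $G$ be a connected bipartite graph that meets $M$ exactly in the ends $a,b$ of one of its edges. For a vertex $f$ of $G$, let $\bar f$ be the nearer of $a,b$ in $G$. The other is farther by exactly one edge. On $G$, let $d$ be $d(a,b)$ times the graph metric. For $f\in G$ and $w\in M$, put $d(f,w)=d(f,\bar f)+d(\bar f,w)$. These definitions agree where they overlap.

\begin{lemma}\label{lem:glue}
This extension of $d$ is a metric. If a metric $d'$ respects $d$ on $M$, then the extension of $d'$ respects the extension of $d$.
\end{lemma}
\begin{proof}
For $f,f'\in G$ and $w,w'\in M$, both extensions satisfy
\begin{align*}
[w,f,w']&=[\bar f,f,\bar f]+[w,\bar f,w'],&[f,w,w']&=[\bar f,w,w'],\\
[f,w,f']&=[f,\bar f',f']+[\bar f,w,\bar f'],&[f',f,w]&=[f',f,\bar f]+[\bar f',\bar f,w].
\end{align*}
So every excess is a sum of excesses within $M$ and within $G$. Each of these is nonnegative, and vanishes for $d'$ if it does for $d$.
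\end{proof}

We use deterministic two-counter machines. A transition changes the state and applies one of four operations to each counter: leave it, increment it, decrement it if it is positive, or test that it is zero. It is undecidable whether such a machine halts when started with zero counters (Minsky, 1967). By adding states, we may assume that no transition is a loop and that no two transitions have the same source and target. We may also assume that the machine halts by clearing its counters and entering a special state, which differs from the start state and has no outgoing transition.

\begin{proposition}\label{prop:metric}
From a two-counter machine one can construct a metric space $(M,d)$ and points $P_1,P_2,P_3\in M$ with the following properties.
\begin{enumerate}
\item[(i)] $M$ is a finite disjoint union of points and half-open intervals, and $d$ is integer-valued and piecewise linear. The $P_i$ are at mutual distance $72$, and all perimeters are at most $264$.
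\item[(ii)] The machine does not halt if and only if there is a nonzero pseudometric $d'$ that respects $d$ and in which $(P_1,P_2,P_3)$ has maximum perimeter.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Configurations.} Encode a counter value $e$ as $2^{-e}\in(0,1]$. The four operations become the partial maps $t\mapsto t$, $t\mapsto t/2$, $t\mapsto2t$ on $(0,\frac12]$, and $t\mapsto t$ on $\{1\}$. For each state $j$ take two copies $X_j=\{x_{j,t}\}$ and $Y_j=\{y_{j,t}\}$ of $(0,1]$, called \emph{blocks}. Let $X=\bigcup_jX_j$ and $Y=\bigcup_jY_j$. A configuration in state $j$ is a pair with one point in $X_j$ and one in $Y_j$.

A transition from $j$ to $k$ with partial maps $\varphi,\psi$ gives the following \emph{moves} $(p,p',C)$:
\begin{align*}
&\bigl(x_{j,t},\ x_{k,\varphi(t)},\ \{y_{j,t'}:t'\in\operatorname{dom}\psi\}\bigr)&&\text{for }t\in\operatorname{dom}\varphi,\\
&\bigl(y_{j,t},\ y_{k,\psi(t)},\ X_k\bigr)&&\text{for }t\in\operatorname{dom}\psi.
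\end{align*}
Form a directed graph on the pairs with one point in $X$ and one in $Y$. It has an arc $\{p,v\}\to\{p',v\}$ for each move $(p,p',C)$ and each $v\in C$. Two consecutive arcs simulate one step of the machine. By our assumptions every pair has at most one outgoing arc, and the halting pair $\{x^h,y^h\}$ has none. Let $\mathcal C$ be the component of the start pair $\{x^s,y^s\}$ when directions are ignored. It follows that the machine halts if and only if $\{x^h,y^h\}\in\mathcal C$.

\emph{The metric.} Let $M_0$ consist of $X$, $Y$, and three new points $z^1,z^2,z^3$ for each move. Put $d=4$ between $X$ and $Y$. For each move $(p,p',C)$ put
\[
d(p,p')=d(z^i,z^j)=4\ \ (i\ne j),\qquad d(z^i,p)=d(z^i,p')=2,\qquad d(z^1,v)=2\ \ (v\in C).
\]
All other pairs of distinct points are at distance $3$. This is a metric, and an excess of three distinct points vanishes only as $2+2-4$. The set $C$ lies in one block, so its points are at mutual distance $3$. The vanishing excesses of distinct points are therefore, up to reversal, those within the $K_{2,3}$ on the five points $p,p',z^1,z^2,z^3$ of a move, together with
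\begin{equation}\label{eq:tight}
[p,z^1,v]\quad\text{and}\quad[p',z^1,v]\qquad(v\in C).
\end{equation}

Obtain $M$ by attaching $G_9$ along $\{x^s,y^s\}$ and then $G_{10}$ along $\{x^h,y^h\}$, so that $x^s$ and $x^h$ are copies of the respective centers. Let $P_1,P_2,P_3$ be copies of the three different leaves in $G_9$. Their mutual distance is $18\cdot4=72$. Every point is within distance $44$ of $x^s$, so all perimeters are at most $264$. The moves come in finitely many families indexed by an interval or a point, and each distance is determined by linear conditions on the indices. This proves (i).

\emph{Suppose that the machine halts.} Let $d'$ respect $d$. For every move, Lemma~\ref{lem:k23} gives $d'(p,z^1)=d'(p',z^1)$. Then \eqref{eq:tight} gives $d'(p,v)=d'(p',v)$ for $v\in C$. So $d'$ has the same value $\alpha$ on all pairs in $\mathcal C$, including the start pair and the halting pair. On both $G_9$ and $G_{10}$ it is therefore $\alpha$ times the graph metric. The triple $(P_1,P_2,P_3)$ has perimeter $54\alpha$, and the corresponding triple in $G_{10}$ has perimeter $60\alpha$. If the former is the maximum, then $\alpha=0$, so all perimeters vanish and $d'=0$.

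\emph{Suppose that the machine does not halt.} Define $d'$ on $M_0$ by adding $1$ to two kinds of distances. The first are those of the pairs in $\mathcal C$. The second are the $d(z^1,v)$ for which $z^1$ belongs to a move $(p,p',C)$ with $v\in C$ and $\{p,v\}\in\mathcal C$. Note that then also $\{p',v\}\in\mathcal C$, and conversely. So all the vanishing excesses listed above still vanish. The positive excesses are integers and fall by at most $1$. Hence $d'$ is a metric that respects $d$, and by Lemma~\ref{lem:glue} so is its extension to $M$.

The edges of $G_9$ now have length $5$, while those of $G_{10}$ still have length $4$. Since $d'(x^s,x^h)\le4$, every point is within distance $45$ of $x^s$. So all perimeters are at most $270$, and $(P_1,P_2,P_3)$ attains this value.
\end{proof}

\subsection{From metric spaces to three bids}

Let the type interval be $[-100,100]$, and count the type $0$ as negative. Give each type $x$ a \emph{position} in $M$ that depends only on $|x|$, as follows. The intervals $(25,98]$, $(98,99]$ and $(99,100]$ go to $P_1$, $P_2$ and $P_3$. The interval $(0,25]$ is mapped onto $M$, by cutting it into finitely many half-open intervals and mapping each affinely onto an interval or a point of $M$. The type $0$ has the same position as $25$.

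Two types are \emph{opposite} if they have the same position and different signs. Every position occurs with both signs. A triple of types is \emph{mixed} if it contains both signs.

Let $d'$ be a symmetric function on $M^2$ with zero diagonal, and let $\gamma$ be a number. For types $x,y$ with positions $p,p'$, put $\rho(x,y)=d'(p,p')$ if their signs agree, and $\rho(x,y)=\gamma-d'(p,p')$ otherwise. Define
\[
H_{d',\gamma}(x,y,z)=2\gamma-\rho(x,y)-\rho(y,z)-\rho(x,z).
\]
This function lies in the space $\R$ for three agents. On a triple of one sign, it is $2\gamma$ minus the perimeter of the positions. On a mixed triple it is the excess of the positions, with the type of the minority sign in the middle.

Call a symmetric function $V$ of three types \emph{suitable} if it satisfies three conditions:
\begin{itemize}
\item it vanishes on mixed triples;
\item it is nonnegative on the triples of one of the two signs;
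\item on the triples of the other sign it equals $-\min\{|x|,|y|,|z|\}$, except that on those containing $0$ we only require $V\ge-34$.
\end{itemize}

\begin{lemma}\label{lem:three}
Let $V$ be suitable and let $T_3=V+H_{d,157}$. Then $T_3\ge0$, and $T_3$ has an improvement if and only if the machine does not halt.
\end{lemma}
\begin{proof}
On mixed triples $T_3$ is an excess of $d$, hence a nonnegative integer. On triples of the first sign, $T_3\ge314-264$. Now take a triple of the other sign. If it has an entry of absolute value at most $25$, then $T_3\ge314-264-34$. Otherwise its positions are among the $P_i$. If two of them coincide, then $T_3\ge314-144-100$. If they are distinct, then $T_3=98-\min\{|x|,|y|,|z|\}\ge0$, with equality when the absolute values are $98,99,100$.

So $T_3\ge0$. Moreover, $T_3<1$ only on mixed triples of zero excess and on unmixed triples with positions $P_1,P_2,P_3$.

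If the machine does not halt, take $d'$ from Proposition~\ref{prop:metric}, and let $2\gamma>0$ be its maximum perimeter. Then $H_{d',\gamma}/(2\gamma)$ takes values in $[0,1]$, vanishes wherever $T_3<1$, and equals $1$ on constant triples. It is therefore an improvement.

Conversely, suppose that $T_3$ has an improvement. It then has one of the form $g(x,y,z)=q(x,y)+q(y,z)+q(x,z)$ with $q$ symmetric. If $x,\bar x$ are opposite, then $T_3(x,\bar x,y)=0$ for all $y$, and so $g(x,\bar x,y)=0$. For two opposite pairs this gives
\[
0=g(x,\bar x,y)+g(x,\bar x,\bar y)-g(y,\bar y,x)-g(y,\bar y,\bar x)=2q(x,\bar x)-2q(y,\bar y).
\]
So $q$ has a common value on opposite pairs, which we call $-\gamma/3$. Put $\rho=2\gamma/3-q$. Then $g=2\gamma-\rho(x,y)-\rho(y,z)-\rho(x,z)$, and
\[
\rho(x,\bar x)=\gamma,\qquad\rho(x,y)+\rho(\bar x,y)=\gamma,\qquad\rho(x,x)=0.
\]
Hence $\rho$ depends only on signs and positions, and changing one sign turns $\rho$ into $\gamma-\rho$. That is, $g=H_{d',\gamma}$ for some $d'$.

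On mixed triples, $0\le g\le T_3$ shows that $d'$ is a pseudometric that respects $d$. On the other triples it shows that all perimeters are at most $2\gamma$, with equality for $(P_1,P_2,P_3)$. If $d'$ were zero, then $\gamma$ and $g$ would be zero. By Proposition~\ref{prop:metric}, the machine does not halt.
\end{proof}

\subsection{From three bids to $n$ agents}

Fix a type $u$. A profile is \emph{padded} if it is a permutation of some $(x,y,z,u,\dots,u)$. For a symmetric function $f$ of three types, put
\[
\hat f(\theta)=\sum_{|J|=3}f(\theta_J)\prod_{j\notin J}\mathbf 1[\theta_j=u].
\]
This function vanishes on profiles that are not padded. On $(x,y,z,u,\dots,u)$ it equals $\omega f(x,y,z)$, where $\omega=\omega(x,y,z)=\binom{n-3+k}{k}$ and $k$ is the number of entries of $(x,y,z)$ equal to $u$. If $f(x,y,z)=q(x,y)+q(y,z)+q(x,z)$ with $q$ symmetric, then $\hat f(\theta)=\sum_i\tilde q(\theta_{-i})$ for a symmetric $\tilde q$, which is piecewise linear if $q$ is.

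\begin{proof}[Proof of Theorem~\ref{thm:undec}]
We first choose $u$ and a total payment $T^0$ from Corollary~\ref{cor:anon}. Put $T_3^0(x,y,z)=T^0(x,y,z,u,\dots,u)/\omega$. We need $T^0_3\equiv cV$ for a constant $c>0$ and a suitable $V$. Below, $\min$ and $\max$ without arguments refer to $x,y,z$.

\emph{Case 1: $n-m$ is even.} Take $u=100$, $c=\kappa/\binom n3$ and $T^0(\theta)=c([\theta]_{n-3}-[\theta]_{n-2})$. Then $T_3^0=c(100-\max)$, since this vanishes whenever $\omega\ne1$. By inclusion--exclusion applied to $x^+,y^+,z^+$, we have $(\max)^+\equiv(\min)^+$. So we can take $V=(-\max)^+-(\min)^+$.

\emph{Case 2: $n-m$ is odd.} Take $u=0$, $c=3\kappa/\binom n2$ and
\[
T^0(\theta)=\frac c3\bigl(\min\{[\theta]_{n-2},0\}-[\theta]_{n-1}\bigr)^++\kappa([\theta]_n)^+ .
\]
Let $\lambda$ be the length of the set of $t<0$ for which exactly two of $x,y,z$ are at most $t$. By inclusion--exclusion, $\lambda\equiv-3(-\max)^+$. Also $T_3^0/c=\lambda/(3\omega)+\mathbf 1[n=3](\min)^+$. So we can take
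\[
V=-(-\max)^+-\Bigl(1-\frac1\omega\Bigr)\frac\lambda3+\mathbf 1[n=3](\min)^+ .
\]
The middle term is at least $-100/3$, and it is nonzero only on negative triples that contain $0$. Thus $V$ is suitable.

In both cases, let $T_3$ be as in Lemma~\ref{lem:three}, and put $f=cT_3-T_3^0$. Then $f(x,y,z)=q(x,y)+q(y,z)+q(x,z)$ for a symmetric piecewise linear $q$. By Lemma~\ref{lem:real}, $T=T^0+\hat f$ is the total payment of an anonymous piecewise linear mechanism, which can be computed from the machine. We have $T=c\omega T_3$ on padded profiles and $T=T^0$ elsewhere. So the mechanism is non-deficit. By Lemma~\ref{lem:three}, it suffices to show that $T$ has an improvement if and only if $T_3$ does.

If $g_3$ is an improvement of $T_3$, we may take it symmetric. Then $c\hat g_3$ is an improvement of $T$.

Conversely, let $g$ be a symmetric improvement of $T$. We claim that $g(\theta)=0$ if $\theta$ is not padded. We may assume $T^0(\theta)>0$. Take $S$, $a$, $b$ and $\eta$ from Lemma~\ref{lem:odd}, applied to $T^0$. We first arrange that no entry of $\eta$ equals $u$. In Case~1 this holds because $a<b=[\theta]_{n-3}<100$. In Case~2 we have $a<0$, so it can fail only if $|S|=n-2$ and $b=0$. In that event, replace the two zero entries of $\eta$ by $100$. The level sets of $(\eta_J,\theta_{-J})$ for $t<0$ do not change. For $t>0$ they are never $N$, because some agent in $S$ bids $0$ or $a$. So the conclusion of Lemma~\ref{lem:odd} still holds.

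Now no profile $(\eta_J,\theta_{-J})$ is padded, so $T$ vanishes at those with $|J|$ odd. Lemma~\ref{lem:box} gives $g(\theta)=0$, as claimed.

It follows that $g=\hat g_3$, where $g_3(x,y,z)=g(x,y,z,u,\dots,u)/\omega$. This function is nonzero and satisfies $0\le g_3\le cT_3$. Let $\Sigma$ be a finite set of at least two types that contains $u$. The restrictions to $\Sigma$ satisfy
\[
p_g=\binom n3\,y_u^{\,n-3}\,p_{g_3}.
\]
By Lemma~\ref{lem:poly}, $\sum_sy_s$ divides $p_g$. It is coprime to $y_u$, so it divides $p_{g_3}$. Since $\Sigma$ is arbitrary, Lemmas~\ref{lem:poly} and~\ref{lem:box} give $g_3\in\R$. Thus $g_3/c$ is an improvement of $T_3$.
\end{proof}

\begin{corollary}\label{cor:noalg}
Fix an auction with $n\ge3$ and $1\le m<n$.
\begin{enumerate}
\item[(i)] The criterion of Theorem~\ref{thm:dual} fails if the supports of $\mu$ and $\nu$ are limited to any fixed size.
\item[(ii)] No algorithm turns every piecewise linear non-deficit mechanism into a piecewise linear, collectively undominated mechanism with $T'\le T$.
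\end{enumerate}
\end{corollary}
\begin{proof}
With supports of bounded size, the criterion for a piecewise linear mechanism is a first-order sentence about the reals, and hence decidable. Given an algorithm as in (ii), the input would be collectively undominated exactly when $T'=T$, which is also decidable. Both contradict Theorem~\ref{thm:undec}.
\end{proof}

\section{Conclusions and future work}

We characterized collective undominance in all domains, and classified the undominated separable mechanisms for multi-unit auctions with unit demand. In these auctions the number of agents is decisive. With two agents, individual and collective undominance coincide. With three or more, they differ even for continuous anonymous mechanisms, and only individual undominance is decidable for piecewise linear mechanisms.

We leave the following questions open.
\begin{itemize}
\item The mechanisms of Section~\ref{sec:undec} are discontinuous. Is collective undominance decidable for continuous piecewise linear mechanisms?
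\item Theorem~\ref{thm:exist} guarantees no regularity. Can a continuous mechanism always be improved to a continuous collectively undominated one?
\item Only the general results of Section~\ref{sec:general} apply to the public project problem. Do Theorems~\ref{thm:cont} and~\ref{thm:undec} hold there as well?
\end{itemize}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Apt, K., Conitzer, V., Guo, M., \& Markakis, E. (2008). Welfare undominated Groves mechanisms. In \emph{Proceedings of WINE}, 426--437.
\item Avis, D. (1980). On the extreme rays of the metric cone. \emph{Canadian Journal of Mathematics}, 32, 126--144.
\item Bailey, M.~J. (1997). The demand revealing process: to distribute the surplus. \emph{Public Choice}, 91, 107--126.
\item Cavallo, R. (2006). Optimal decision-making with minimal waste: Strategyproof redistribution of VCG payments. In \emph{Proceedings of AAMAS}, 882--889.
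\item Deza, M., \& Laurent, M. (1997). \emph{Geometry of Cuts and Metrics}. Springer.
\item Gladkov, N.~A., Kolesnikov, A.~V., \& Zimin, A.~P. (2020). The multistochastic Monge--Kantorovich problem. arXiv:2008.07926.
\item Groves, T. (1973). Incentives in teams. \emph{Econometrica}, 41, 617--631.
\item Guo, M. (2026). Asymptotically optimal public project redistribution without bounded precision: A complex-analytic proof. arXiv:2610.10995.
\item Guo, M., \& Conitzer, V. (2008). Undominated VCG redistribution mechanisms. In \emph{Proceedings of AAMAS}, 1039--1046.
\item Guo, M., \& Conitzer, V. (2009). Worst-case optimal redistribution of VCG payments in multi-unit auctions. \emph{Games and Economic Behavior}, 67, 69--98.
\item Guo, M., \& Conitzer, V. (2010). Optimal-in-expectation redistribution mechanisms. \emph{Artificial Intelligence}, 174, 363--381.
\item Guo, M., Markakis, E., Apt, K.~R., \& Conitzer, V. (2013). Undominated Groves mechanisms. \emph{Journal of Artificial Intelligence Research}, 46, 129--163. arXiv:1203.1809.
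\item Holmstr\"om, B. (1979). Groves' scheme on restricted domains. \emph{Econometrica}, 47, 1137--1144.
\item Koiran, P., Cosnard, M., \& Garzon, M. (1994). Computability with low-dimensional dynamical systems. \emph{Theoretical Computer Science}, 132, 113--128.
\item Lov\'asz, L. (1983). Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 235--257. Springer.
\item Manisha, P., Jawahar, C.~V., \& Gujar, S. (2018). Learning optimal redistribution mechanisms through neural networks. arXiv:1801.08808.
\item Minsky, M. (1967). \emph{Computation: Finite and Infinite Machines}. Prentice-Hall.
\item Moulin, H. (1986). Characterizations of the pivotal mechanism. \emph{Journal of Public Economics}, 31, 53--78.
\item Moulin, H. (2009). Almost budget-balanced VCG mechanisms to assign multiple objects. \emph{Journal of Economic Theory}, 144, 96--119.
\item Stein, C. (1955). A necessary and sufficient condition for admissibility. \emph{Annals of Mathematical Statistics}, 26, 518--522.
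\item Tarski, A. (1951). \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press.
\item Walker, M. (1980). On the nonexistence of a dominant strategy mechanism for making optimal public decisions. \emph{Econometrica}, 48, 1521--1540.
\end{list}

\end{document}
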